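\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\na}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm I_3}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
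\newcommand{\sT}{\mathsf T}
\newcommand{\ov}{\overline}
\newcommand{\loc}{\mathrm{loc}}

\title[Compressible FENE system]
{Global Weak Solutions for the Compressible FENE Polymer System
without Centre-of-Mass Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the compressible Navier--Stokes--Fokker--Planck system for dilute
solutions of FENE dumbbells and bead-spring chains, with the full drag term and
without centre-of-mass diffusion. For adiabatic exponents $\gamma>3$, we prove that
finite-energy weak solutions exist globally in time in every bounded Lipschitz domain
of $\R^3$. The data may be large and may contain vacuum, provided that the polymer
concentration is bounded. Neither the pressure nor the polymer stress is known to be
square integrable. Compactness is obtained instead from an energy inequality that
holds along almost every particle trajectory.
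\end{abstract}

\maketitle

\section{Introduction}

A dilute polymer solution consists of long flexible molecules suspended in a viscous
solvent. In kinetic theory, each molecule is represented by a chain of beads joined by
springs. The flow stretches and turns the springs, and their tension acts back on the
flow as an extra stress \cite{BCAH}. Since a real molecule has finite length, the
standard spring law is the {\it finitely extensible nonlinear elastic} (FENE) law of
Warner \cite{W}. Diffusion of the centre of mass of a molecule is much weaker than
diffusion of its conformation, and the classical form of the model omits it.

For incompressible solvents, global weak solutions are known both with and without
this diffusion. With it, the distribution of the springs is compact in the space
variable, and weak solutions were constructed by Barrett--S\"uli \cite{BS1}. Without
it, the Fokker--Planck equation is a transport equation in space, and the drag term is
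a product of two weakly convergent sequences. Lions--Masmoudi \cite{LM} treated the
corotational simplification, and Masmoudi \cite{M} solved the full dumbbell problem.

For compressible solvents, the large-data theory has been confined to the diffusive
model. Barrett--S\"uli \cite{BS2} proved global existence in three dimensions for
$\gamma>\frac32$, with centre-of-mass diffusion and with a quadratic interaction term
added to the stress. See \cite{BS3} for two dimensions and \cite{FLS} for weak
stability with variable viscosities. Without the diffusion, Breit--Mensah \cite{BM}
obtained local strong solutions, and Luo--Luo--Yin \cite{LLY} obtained global strong
solutions near equilibrium. To our knowledge, global existence for large data, which
is the compressible counterpart of Masmoudi's theorem, has remained open.

In this paper, we study this problem in a bounded domain $\Omega\subset\R^3$:
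\begin{equation}\label{sys}
\begin{cases}
\del_t\rho+\dv(\rho u)=0,\\
\del_t(\rho u)+\dv(\rho u\otimes u)+\na P(\rho,\eta)
 =\mu\Delta u+(\mu+\lambda)\na\dv u+\dv\tau(\psi),\\
\del_t\psi+\dv(u\psi)+\dv_q(\na u\,q\,\psi)=\dv_q\big(AM\na_q(\psi/M)\big).
\end{cases}
\end{equation}
Here $\rho$ and $u$ are the density and velocity of the solvent,
$(\na u)_{ij}=\del_ju_i$, $\mu>0$, and $2\mu+3\lambda\ge0$. A chain has $N\ge1$
springs, and $N=1$ is the dumbbell model. Its conformation $q=(q_1,\dots,q_N)$ lies in
$D=\{q:|q_i|<1\text{ for all }i\}\subset\R^{3N}$. A $3\times3$ matrix $K$ acts by
$Kq=(Kq_1,\dots,Kq_N)$. The Rouse matrix $A$ is a symmetric positive definite
$N\times N$ matrix acting on the index $i$. The spring potential and the Maxwellian are
\[
U(q)=-\sum_{i=1}^Nk_i\log(1-|q_i|^2),\qquad k_i>1,\qquad
M=\frac{e^{-U}}{\int_De^{-U}dq}.
\]
The condition $k_i>1$ is the usual condition $b_i>2$ of \cite{BS2,BM}. The function
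$\psi(t,x,q)\ge0$ is the distribution of the chains, and $\eta=\int_D\psi\,dq$ is their
number density. The pressure and the elastic stress are
\[
P(\rho,\eta)=\rho^\gamma+\eta+\alpha\eta^2,\qquad
\tau(\psi)=\sum_{i=1}^N\int_D\psi\,(\na_{q_i}U\otimes q_i-\Id)\,dq,
\]
with $\alpha\ge0$. Thus $\tau(\psi)-\eta\Id$ is the Kramers stress. The interaction
term $\alpha\eta^2$ of \cite{BS2} is allowed but not needed. We write
$S(K)=\mu K+(\mu+\lambda)(\tr K)\Id$, so that the viscous force is $\dv S(\na u)$ and
$S(K):K\ge\mu|K|^2$.

We impose $u=0$ on $\del\Omega$, zero flux through $\del D$, and the initial conditions
\begin{equation}\label{ic}
(\rho,\rho u,\psi)|_{t=0}=(\rho_0,m_0,\psi_0).
\end{equation}
With $\eta_0=\int_D\psi_0\,dq$, we assume that, for some constant $\bar c$,
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^\gamma(\Omega),\qquad m_0=0\ \text{ where }\rho_0=0,\qquad
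|m_0|^2/\rho_0\in L^1(\Omega),\\
\psi_0\ge0,\qquad \psi_0\log(\psi_0/M)\in L^1(\Omega\times D),\qquad
\eta_0\le\bar c\,\rho_0 .
\end{gathered}
\end{equation}
The last condition says that the polymer concentration is bounded. The energy and the
dissipation due to the springs are
\begin{align*}
E(t)&=\int_\Omega\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+\alpha\eta^2
 +\int_D\psi\log\frac\psi M\,dq\Big)dx,\\
I(\psi)&=4\int_DM\,A\na_q\sqrt{\psi/M}\cdot\na_q\sqrt{\psi/M}\,dq .
\end{align*}

The main obstacle is the stress bound $|\tau|^2\le C\eta I(\psi)$. In an incompressible
flow $\eta$ stays bounded, so $\tau\in L^2$ and its product with $\na u$ is
integrable. This is essential in \cite{M}. In a compressible flow $\eta$ is
unbounded, and the product is not known to be integrable. Moreover, the effective
viscous flux of \cite{L,FNP} now contains a singular integral of $\tau$. Oscillations
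of $\rho$, $\na u$, and $\psi$ therefore drive one another and must be excluded
together.

\begin{Definition}
Let $T>0$. A triple $(\rho,u,\psi)$ is a {\it finite-energy weak solution} of
\eqref{sys}--\eqref{ic} if the following hold:
\begin{enumerate}
\item[(i)] $0\le\rho\in C([0,T];L^\gamma_{\rm weak}(\Omega))$,
$u\in L^2(0,T;H^1_0(\Omega))$,
$\rho u\in C([0,T];L^{2\gamma/(\gamma+1)}_{\rm weak}(\Omega))$, $\psi\ge0$, and
$\eta\le\bar c\rho$.
\item[(ii)] The first two equations of \eqref{sys} hold in the sense of distributions,
with data $(\rho_0,m_0)$. After extension of $(\rho,u)$ by zero, the first holds on
$(0,T)\times\R^3$ in the renormalized sense.
\item[(iii)] For every $\zeta\in C_c^\infty([0,T)\times\ov\Omega\times\ov D)$,
\begin{align*}
&\int_0^T\!\!\int_{\Omega\times D}\Big(\psi\,(\del_t\zeta+u\cdot\na\zeta
+\na u\,q\cdot\na_q\zeta)-AM\na_q\frac\psi M\cdot\na_q\zeta\Big)\\
&\qquad+\int_{\Omega\times D}\psi_0\,\zeta|_{t=0}=0 .
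\end{align*}
\item[(iv)] For {\it a.e.} $t\in(0,T)$,
\[
E(t)+\int_0^t\!\!\int_\Omega\big(S(\na u):\na u+I(\psi)\big)\,dx\,ds\le E(0).
\]
\end{enumerate}
\end{Definition}

We prove the following theorem.

\begin{Theorem}\label{main}
Let $\gamma>3$, let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let the data
satisfy \eqref{data}. Then problem \eqref{sys}--\eqref{ic} has a finite-energy weak
solution on $(0,T)$ for every $T>0$.
\end{Theorem}

\begin{Remark}
The range $\gamma>3$ contains the Tait exponents of common liquid solvents: between
about $5$ and $7$ for water, and about $10$ for glycerine; see \cite[\S1]{BS2}. We do
not treat $\frac32<\gamma\le3$, which is accessible in the diffusive model. The
restriction is needed to control the energy flux in Lemma \ref{local} and \S5. On the
other hand, $\psi_0$ is only required to have finite entropy, whereas \cite{M} assumes
an additional $L\log^2L$ bound.
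\end{Remark}

The proof does not use the effective viscous flux. Its starting point is that $\rho$ is
bounded along almost every single trajectory, so that stress times velocity gradient is
integrable in time there. We write the local energy balance of the approximate
solutions in a thin tube around a limit trajectory and shrink the tube. This gives an
energy inequality for each particle. We then describe the possible oscillations by a
probability measure on the histories of the velocity gradient seen by that particle.
Over a short time, the springs cannot supply the energy which viscosity would dissipate
in such oscillations. Hence the measure is a Dirac mass.

Several ingredients have precedents. Propagating compactness along the flow comes from
\cite{L,LM,M}, and the weighted Hardy inequality is used as in \cite{M}. Bresch--Burtea
\cite{BB} replaced the effective flux by a comparison of energy balances for the
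anisotropic Stokes system. Cylinders that follow the flow were used in the regularity
theory of the incompressible equations by Vasseur \cite{V} and Yang \cite{Y}. The
convergence of trajectories uses the functional of Crippa--De Lellis \cite{CD}.
Estimate \eqref{hell} is a variant of those in \cite{BRS}. Our approximation has
different velocities for mass and momentum, as does the Brenner model studied in
\cite{FV}.

The paper has five further sections. In \S2, we study the Fokker--Planck equation of a
single particle. In \S3, we construct and estimate the approximate solutions. In \S4,
we take weak limits and construct the trajectories. In \S5, we prove the energy
inequality along them. In \S6, we exclude oscillations and finish the proof of Theorem
\ref{main}. Appendix A states the known results that we use.

\section{The Entropy Balance and Estimates for a Single Particle}

For a probability density $f$ on $D$, set
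\[
H(f)=\int_Df\log\frac fM\,dq\ge0,\qquad \sigma(f)=\tau(f),\qquad d(q)=\dist(q,\del D).
\]
In this section, all spatial derivatives are taken in $q$. Both $H$ and $I$ are lower
semicontinuous on $L^1(D)$.

\begin{Lemma}\label{static}
If $I(f)<\infty$, then $\sigma(f):K=\int_DfKq\cdot\na\log(f/M)\,dq$ for every matrix
$K$, and
\begin{equation}\label{hardy}
\int_D\frac f{d^2}\,dq\le C(1+I(f)),\qquad |\sigma(f)|^2\le CI(f),\qquad
H(f)^2\le C(1+I(f)).
\end{equation}
\end{Lemma}

\begin{proof}
The first bound is Lemma \ref{A1}(i), applied to $\sqrt{f/M}$ in each variable
$1-|q_i|$. Since $|\na U|\le C/d$, it follows that $\sqrt f\in H^1_0(D)$ and
$\|\sqrt f\|_{H^1}^2\le C(1+I(f))$. Integration by parts gives the identity, and the
Cauchy--Schwarz inequality gives the second bound. The Sobolev and Jensen inequalities
give $\int f\log f\le C+C\log(1+I(f))$. Together with $U\le C/d$, this proves the last
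bound.
\end{proof}

Given $K\in L^2(0,T;\R^{3\times3})$, consider
\begin{equation}\label{fp}
\del_tf+\dv(fv)=0,\qquad v=Kq-A\na\log(f/M).
\end{equation}
A {\it regular solution} is a solution $f\in C([0,T];L^1(D))$, consisting of
probability densities, such that $\int_0^TI(f)\,dt<\infty$, and such that $f$ is
positive and continuous, with all its $q$-derivatives, on $(0,T]\times D$.

\begin{Lemma}\label{FP}
If $H(f_0)<\infty$, there is a unique regular solution $f=f[K]$ with $f(0)=f_0$. It
has the following properties.
\begin{enumerate}
\item[(i)] $\frac d{dt}\int f\zeta\,dq=\int fv\cdot\na\zeta\,dq$ for all
$\zeta\in C^1(\ov D)$.
\item[(ii)] For $0\le s\le t\le T$,
\begin{equation}\label{entropy}
H(f(t))+\int_s^tI(f)=H(f(s))+\int_s^t\sigma(f):K .
\end{equation}
In particular, $\sup_tH(f)+\int_0^TI(f)\le C(H(f_0)+\|K\|_{L^2}^2)$.
\item[(iii)] If $g$ is a regular solution with $K'$ in place of $K$, then
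\begin{equation}\label{hell}
\|\sqrt{f(t)}-\sqrt{g(t)}\|_{L^2}^2\le\|\sqrt{f(0)}-\sqrt{g(0)}\|_{L^2}^2
+C\int_0^t|K-K'|^2 .
\end{equation}
\item[(iv)] If $K_j\rightharpoonup K$ in $L^2$ and $f_0$ is fixed, then
$f[K_j](t)\to f[K](t)$ in $L^1(D)$ for every $t$, and
$\sigma(f[K_j])\rightharpoonup\sigma(f[K])$ in $L^2(0,T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We proceed in three steps.

\smallskip
1. Let $\chi_\delta$ be a Lipschitz cutoff that vanishes for $d<\delta$ and equals $1$
for $d>2\delta$, with $|\na\chi_\delta|\le C/d$. For regular solutions $f$ and $g$,
\eqref{hardy} gives
\begin{equation}\label{cut}
\int_0^T\!\!\int_Df|v|^2<\infty,\qquad
\int_0^T\!\!\int_D(f+g)|\na\chi_\delta|^2\to0\quad\text{as }\delta\to0.
\end{equation}
Testing \eqref{fp} with $\chi_\delta\zeta$ proves (i). For (ii), test with
$\chi_\delta T_L(\log(f/M))$, where $T_L$ is truncation at $\pm L$. Let $\delta\to0$ by
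\eqref{cut}, and then $L\to\infty$ by dominated convergence. Lemma \ref{static} gives
$\int fv\cdot\na\log(f/M)=\sigma(f):K-I(f)$, which proves \eqref{entropy}.

\smallskip
2. Let $v'$ be the velocity in \eqref{fp} for $g$, and let $\ell=\log(f/g)$. Then
$v'-v=A\na\ell-(K-K')q$, and
\[
\frac d{dt}\int\chi_\delta\sqrt{fg}
=\frac14\int\chi_\delta\sqrt{fg}\,(v'-v)\cdot\na\ell
+\frac12\int\sqrt{fg}\,(v+v')\cdot\na\chi_\delta .
\]
The first term is at least $-C|K-K'|^2$. The second tends to zero in $L^1(0,T)$ by
\eqref{cut}. This proves (iii), and hence uniqueness.

\smallskip
3. The substitution $q=\Phi(t)q'$, with $\dot\Phi=K\Phi$ and $\Phi(0)=\Id$, removes the
drift $Kq$. It leaves a locally uniformly parabolic equation whose coefficients are
smooth in $q'$ and H\"older continuous in $t$. By the interior estimates \cite{LSU},
nonnegative solutions of unit mass with bounded $\|K\|_{L^2}$ are therefore locally
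precompact on $(0,T]\times D$, with all their $q$-derivatives. Nonzero limits are
positive by the strong maximum principle.

Now solve the no-flux problem on smooth domains exhausting $D$, with smooth
approximations of $K$ in $L^2$, and of $f_0$ in $L^1$ and in entropy. Testing with
$\log(f/M)$ gives
\[
H(f(t))+\frac12\int_0^tI(f)\le H(f(0))+C\int_0^t|K|^2 .
\]
Thus the approximations are equi-integrable, and a subsequence converges in $L^1(D)$ at
each $t>0$. The limit attains $f_0$ weakly and satisfies
$\limsup_{t\to0}H(f(t))\le H(f_0)$. By strict convexity, it attains $f_0$ strongly, so
it is a regular solution. The same compactness argument and uniqueness give the first
assertion of (iv). The second follows from the uniform bound on $\iint f[K_j]/d^2$.
\end{proof}

The next lemma shows that, over a short time, the stress responds only weakly to a
change in the velocity gradient.

\begin{Lemma}\label{short}
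Fix $f_0$ with $H(f_0)<\infty$, $\kappa\in L^2(0,T;\R^{3\times3})$, $t_0\in[0,T)$, and
$\Lambda>0$. There is a function $\epsilon(h)$, tending to $0$ as $h\to0$, with the
following property. If $K=\kappa$ on $(0,t_0)$, $t_0<t\le\min\{t_0+h,T\}$, and
$\int_{t_0}^t|K-\kappa|^2\le\Lambda$, then
\[
\|\sigma(f[K])-\sigma(f[\kappa])\|_{L^2(t_0,t)}\le\epsilon(h)\|K-\kappa\|_{L^2(t_0,t)}.
\]
\end{Lemma}

\begin{proof}
Write $f=f[K]$ and $g=f[\kappa]$. By \eqref{hardy} and \eqref{hell}, at each time in
$(t_0,t)$,
\[
|\sigma(f)-\sigma(g)|^2\le C\Big(\int_D\frac{|f-g|}d\Big)^2
\le C\big(1+I(f)+I(g)\big)\|K-\kappa\|_{L^2(t_0,t)}^2 .
\]
It suffices to show that $\int_{t_0}^tI(f)\to0$ as $h\to0$, uniformly in $K$.

Both $H(f)$ and $\int_{t_0}^tI(f)$ are uniformly bounded. The entropy bound gives
$\int_{\{d<\delta\}}f\le o_\delta(1)$ uniformly. Hence, by \eqref{hardy},
\[
|\sigma(f)|\le C/\delta+o_\delta(1)\,(1+I(f))^{1/2}.
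\]
It follows that $\|\sigma(f)\|_{L^2(t_0,t)}\to0$ uniformly as $h\to0$, and so
$\int_{t_0}^t\sigma(f):K\to0$. By Lemma \ref{FP}(i), $f(t)$ converges weakly to
$g(t_0)$ along any sequence with $h\to0$. Therefore $\liminf H(f(t))\ge H(g(t_0))$, and
\eqref{entropy} gives the claim.
\end{proof}

\section{The Approximation Scheme}

\subsection{The existence of the approximate solutions}
Place $\ov\Omega$ in the interior of a period cell of a torus $\T$, and extend the data
by zero. Set $c=\eta_0/\rho_0$ where $\rho_0>0$, and $c=0$ elsewhere. Set
$f_0(a)=\psi_0(a,\cdot)/\eta_0(a)$ where $\eta_0(a)>0$, and $f_0(a)=M$ elsewhere. Then
$\eta_0H(f_0)\in L^1$. For $n\ge1$, choose:
\begin{itemize}
\item $f_{0,n}(a)=f_0(a)$ if $H(f_0(a))\le n$, and $f_{0,n}(a)=M$ otherwise;
\item smooth $\rho_{0,n}>0$ and $0\le c_n\le\bar c$ on $\T$ with
$\|\rho_{0,n}-\rho_0\|_{L^\gamma}+\|c_n-c\|_{L^2}\le n^{-2}$;
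\item $w_{0,n}\in C_c^\infty(\Omega)$ with
$\sqrt{\rho_{0,n}}\,w_{0,n}\to m_0/\sqrt{\rho_0}$ in $L^2$.
\end{itemize}
Then $\rho_{0,n}\to\rho_0$ and $c_n\to c$ {\it a.e.}, and the initial energy densities
converge in $L^1$.

Let $\ve=1/n$, and let $\omega_\ve\ge0$ be a standard even mollifier supported in
$B_\ve$. On $\T$, the operator $\Delta^{-1}$ acts on the part of a function with zero
mean. We seek $w\in L^2(0,T;H^3_0(\Omega))$, extended by zero, and $\rho,\eta$ on $\T$,
such that
\begin{equation}\label{approx}
\begin{cases}
u=w+z,\qquad z=\na\Delta^{-1}(P-\omega_\ve*P),\qquad P=P(\rho,\eta),\\
\del_t\rho+\dv(\rho u)=0,\qquad \del_t\eta+\dv(\eta u)=0\qquad\text{in }\T,\\
\del_t(\rho w)+\dv(\rho w\otimes u)=\dv\sT+\ve^4\Delta^3w\qquad\text{in }\Omega,\\
\sT=S(\na w)+\tau-P\,\Id,\qquad
(\rho,\eta,w)|_{t=0}=(\rho_{0,n},c_n\rho_{0,n},w_{0,n}).
\end{cases}
\end{equation}
To define $\tau$, let $X(t,a)$ be the flow of $u$. For each label $a$, let
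$f(t,a)=f[K](t)$ with $K(t)=\na w(t,X(t,a))$ and datum $f_{0,n}(a)$. We set
\[
(\tau,\cH,\cI)(t,X(t,a))=\eta(t,X(t,a))\,(\sigma,H,I)(f(t,a)).
\]
The sixth-order term makes $w$ Lipschitz in $x$. The correction $z$ lets the fluid
expand on scales below $\ve$, which prevents the pressure from concentrating there.

We also define
\begin{gather*}
F(\rho,\eta)=\frac{\rho^\gamma}{\gamma-1}+\eta\log\eta+\alpha\eta^2,\qquad
e=F(\rho,\eta)+\cH,\\
\cJ(t,x)=\frac12\int\omega_\ve(x-y)\big(P(t,x)-P(t,y)\big)^2dy,\qquad
\cD=S(\na w):\na w+\cJ+\cI .
\end{gather*}
Note that $|\dv z|^2\le2\cJ$ and $\int_\T P\dv z=\int_\T\cJ$. The ratio $\eta/\rho$ is
transported, so $\eta\le\bar c\rho$. By \eqref{entropy} and the continuity equations,
\begin{equation}\label{internal}
\del_te+\dv(eu)+\cI=\tau:\na w-P\dv u .
\end{equation}
By Lemma \ref{static},
\begin{equation}\label{pointwise}
\rho^\gamma\le P\le C(1+\rho^\gamma),\qquad |\tau|\le C\sqrt{\rho\cI},\qquad
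|e|\le C\big(1+P+\sqrt{\rho\cI}\big).
\end{equation}

\begin{Lemma}\label{exist}
Problem \eqref{approx} has a solution with $\rho,\eta\in L^\infty(0,T;W^{1,6})$,
$\inf\rho>0$, and $u\in L^2(0,T;W^{1,\infty})$. It satisfies
\begin{equation}\label{energy}
\frac d{dt}\int_\T\Big(\frac12\rho|w|^2+e\Big)+\int_\T\big(\cD+\ve^4|\na^3w|^2\big)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
In this proof, constants may depend on $n$.

\smallskip
1. Let $w\in L^2(0,T;H^3_0)$ be given. The map $(\rho,\eta)\mapsto z$ is locally
Lipschitz from $W^{1,6}$ to $W^{2,6}$. Hence the usual iteration, bounded in $W^{1,6}$
and contractive in $L^2$, solves the two continuity equations for a short time.

The inequality $\frac d{dt}\int F\le\|\dv w\|_{L^\infty}\int P$ bounds $\int P$, and
thus $\omega_\ve*P$. The equation
\[
(\del_t+u\cdot\na)\log\rho=-\dv w-P+\omega_\ve*P
\]
then bounds $\rho$, first from above and then from below. For
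$y=3+\|\na\rho\|_{L^6}+\|\na\eta\|_{L^6}$, the logarithmic Calder\'on--Zygmund estimate
gives $\|\na z\|_{L^\infty}\le C\log y$, so that $y'\le C(\|w\|_{H^3}+\log y)\,y$. The
solution therefore exists on $[0,T]$, with bounds depending only on
$\|w\|_{L^2H^3}$. An $L^2$ estimate of differences shows that it is unique and depends
continuously on $w\in L^2H^1$ within bounded sets of $L^2H^3$.

If $w_j\to w$ in this sense, then $w_j\to w$ in $L^2C^1$. Hence the flows converge
uniformly, and $\tau_j\rightharpoonup\tau$ in $L^2$ by Lemma \ref{FP}(ii) and (iv).

\smallskip
2. Let $W_j\subset C_c^\infty(\Omega)$ be increasing finite-dimensional spaces that
contain $w_{0,n}$ and have dense union in $H^3_0$. Given
$\tilde w\in C([0,T];W_j)$, form $(\rho,u,P,\tau)$ by Step 1. Then solve the linear
system
\[
\int\rho(\del_tw+u\cdot\na w)\cdot\Phi+S(\na w):\na\Phi+\ve^4\na^3w:\na^3\Phi
=\int(P\Id-\tau):\na\Phi
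\]
for all $\Phi\in W_j$, with $w(0)=w_{0,n}$. The map $\mathcal S:\tilde w\mapsto w$ is
continuous and compact. If $w=s\,\mathcal Sw$ with $0\le s\le1$, testing with $w$ and
using \eqref{internal} gives \eqref{energy} with $(e,\cJ,\cI)$ multiplied by $s$. This
bounds $w$ in $L^2H^3$ and, by Step 1, in $L^\infty L^2$, independently of $s$ and $j$.
Schaefer's theorem gives a fixed point $w_j$.

\smallskip
3. Along a subsequence, $\rho_j$ and $\eta_j$ converge uniformly,
$w_j\rightharpoonup w$ in $L^2H^3$, and $\rho_jw_j\to\rho w$ in
$C([0,T];L^2_{\rm weak})$. Hence $w_j\to w$ in $L^2L^2$, and so in $L^2H^1$. By Step 1,
the limit solves \eqref{approx}. Since $\del_t(\rho w)\in L^2H^{-3}$ and
$\del_t\rho\in L^2L^6$, mollification in time justifies testing the momentum equation
with $w$, or with its localizations. This gives \eqref{energy}.
\end{proof}

\subsection{Estimates of the pressure independent of $n$}
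We now attach the index $n$ to these solutions. By \eqref{energy} and
\eqref{pointwise}, uniformly in $n$,
\begin{equation}\label{bounds}
\begin{gathered}
\|\rho_n\|_{L^\infty L^\gamma}+\|\sqrt{\rho_n}w_n\|_{L^\infty L^2}+\|\cD_n\|_{L^1L^1}
+\ve^2\|w_n\|_{L^2H^3}\le C,\\
\|(w_n,u_n)\|_{L^2H^1}+\|\rho_nw_n\|_{L^\infty L^{2\gamma/(\gamma+1)}}
+\|\tau_n\|_{L^2L^{2\gamma/(\gamma+1)}}\le C .
\end{gathered}
\end{equation}
The Fourier coefficients of $\omega_\ve$ satisfy
$0\le1-\widehat{\omega}_\ve(k)\le C\ve^2|k|^2$. Hence
$\|z_n\|_{L^2}^2\le C\ve^2\int\cJ_n$, and
\begin{equation}\label{z}
z_n\to0\qquad\text{in }L^2(0,T;L^s(\T))\text{ for every }s<6 .
\end{equation}
For the rest of the paper, we fix
\[
\theta=\frac{\gamma-1}{2\gamma}\in\Big(\frac13,\frac12\Big),\qquad
p=\frac2\theta\in(4,6).
\]

\begin{Lemma}\label{pressure}
For every $\Omega'\Subset\Omega$ and all large $n$,
$\int_0^T\!\int_{\Omega'}P_n^{1+\theta}\le C(\Omega')$.
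\end{Lemma}

\begin{proof}
We adapt the pressure estimate of \cite{L}, and omit the index $n$. We prove the bound
with exponent $1+\vartheta$, first for $\vartheta=\frac14$ and then for
$\vartheta=\theta$. The function $b=\rho^{\gamma\vartheta}$ is bounded in
$L^\infty L^{1/\vartheta}$ and satisfies
$\del_tb+\dv(bu)=(1-\gamma\vartheta)b\dv u$. Let $b_\ve=\omega_\ve*b$, and let
$0\le\chi\in C_c^\infty(\Omega)$ equal $1$ near $\ov{\Omega'}$. Testing the momentum
equation with $\Phi=\chi\na\Delta^{-1}b_\ve$ gives
\begin{align*}
\iint P\dv\Phi={}&\Big[\int\rho w\cdot\Phi\Big]_0^T-\iint\rho w\cdot\del_t\Phi
-\iint(\rho w\otimes u):\na\Phi\\
&+\iint(S(\na w)+\tau):\na\Phi+\ve^4\iint\na^3w:\na^3\Phi .
\end{align*}
Here $\Phi$ is bounded in $L^\infty W^{1,1/\theta}$, and $\ve^2\na^3\Phi$ is bounded in
$L^\infty L^2$. By the equation for $b$ and the Sobolev inequality, $\del_t\Phi$ is
bounded in $L^2L^s$ with $\frac1s=\theta+\frac16$. Since
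\[
\frac{\gamma+1}{2\gamma}+\theta=1,\qquad \frac1\gamma+\frac13+\theta<1,\qquad
\theta<\frac12,
\]
the right-hand side is bounded by \eqref{bounds}.

On the left-hand side, the mean of $b_\ve$ gives a bounded contribution. So does
$\iint P\na\chi\cdot\na\Delta^{-1}b_\ve$. Indeed, for $\vartheta=\frac14$,
$\na\Delta^{-1}b_\ve$ is uniformly bounded. For $\vartheta=\theta$, it is bounded in
$L^\infty L^6$, while $P$ is bounded in $L^{5/4}_\loc$ by the first case. Thus
$\iint\chi Pb_\ve\le C$. Finally, $P=\dv z+\omega_\ve*P$, so that
\[
\int_0^T\!\!\int_{\Omega'}Pb\le\|b\|_{L^2L^2}\|\dv z\|_{L^2L^2}+\iint\chi Pb_\ve\le C .
\]
Since $P^{1+\vartheta}\le CP(1+b)$, the lemma follows.
\end{proof}

\subsection{The local energy inequality}

\begin{Lemma}\label{local}
Let $Y\in H^1(0,T;\R^3)$ and $\phi(t,x)=\phi_0(x-Y(t))$, where
$0\le\phi_0\in C_c^\infty(\R^3)$, $\phi_0\not\equiv0$, and $\phi$ has compact support in
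$[0,T]\times\Omega$. Set
\[
V_n(t)=\frac{\int\phi\rho_nw_n\,dx}{\int\phi\rho_n\,dx},\qquad
E_n(t)=\int\phi\Big(\frac12\rho_n|w_n-V_n|^2+e_n\Big)dx .
\]
If $V_n$ is uniformly bounded, then
\begin{equation}\label{lei}
\begin{split}
E_n'+\int\phi\cD_n\le{}&\int\Big(\frac12\rho_n|w_n-V_n|^2+e_n\Big)(u_n-Y')\cdot\na\phi\\
&-\int\sT_n:\big((w_n-V_n)\otimes\na\phi\big)+o_n(1),
\end{split}
\end{equation}
where $o_n(1)\to0$ in $L^1(0,T)$.
\end{Lemma}

\begin{proof}
Test the momentum equation with $\phi(w_n-V_n)$ and \eqref{internal} with $\phi$. The
term containing $V_n'$ vanishes, because $\int\phi\rho_n(w_n-V_n)=0$. Adding the two
identities gives \eqref{lei}, up to two errors.

The first comes from the sixth-order term. After the nonnegative part is discarded, it
is at most $C\ve^4\|w_n\|_{H^3}(1+\|w_n\|_{H^2})$. This tends to zero in $L^1(0,T)$,
since $\|w_n\|_{H^2}^2\le C\|w_n\|_{H^1}\|w_n\|_{H^3}$.

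The second error is
\[
\int\phi(P_n\dv z_n-\cJ_n)
=\frac12\iint\omega_\ve(x-y)(\phi(x)-\phi(y))P_n(y)(P_n(x)-P_n(y))\,dx\,dy .
\]
Its norm in $L^1(0,T)$ is at most $C\ve\|P_n\|_{L^2((0,T)\times\Omega')}$ for some
$\Omega'\Subset\Omega$. Now $P_n=\dv z_n+\omega_\ve*P_n$ and
$\omega_\ve*P_n\le C\ve^{-3}$. By Lemma \ref{pressure}, this $L^2$ norm is at most
$C\ve^{-3(1-\theta)/2}$. The error is therefore $O(\ve^{(3\theta-1)/2})$, and
$\theta>\frac13$.
\end{proof}

\section{The Limit Passage and the Particle Trajectories}

\subsection{Weak limits}
We pass to subsequences without relabelling. By \eqref{approx}, \eqref{bounds}, and
\eqref{z},
\begin{equation}\label{conv}
\begin{aligned}
&(\rho_n,\eta_n)\to(\rho,\eta)&&\text{in }C([0,T];L^\gamma_{\rm weak}(\T)),\\
&w_n\rightharpoonup u,\quad u_n\rightharpoonup u&&\text{in }L^2(0,T;H^1(\T)),\\
&\rho_nw_n\to\rho u&&\text{in }C([0,T];L^{2\gamma/(\gamma+1)}_{\rm weak}(\Omega)),
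\end{aligned}
\end{equation}
where $u\in L^2(0,T;H^1_0(\Omega))$ vanishes outside $\Omega$. The last convergence is
strong in $C([0,T];H^{-1}(\Omega))$. Hence $\rho_nw_n\otimes u_n\to\rho u\otimes u$ in
the sense of distributions, and $\iint\rho_n|w_n-u|^2\to0$. Also, $\rho_n\to\rho$
strongly in $C([0,T];(W^{1,3/2})^*)$, while $|w_n-u|^2$ is bounded in $L^1W^{1,3/2}$.
Therefore
\begin{equation}\label{strongu}
\iint\rho\,|w_n-u|^2\to0,\qquad \iint\rho_n|u_n-u|\to0 .
\end{equation}

By Lemma \ref{pressure}, \eqref{pointwise}, and \eqref{bounds}, the sequences $P_n$,
$\tau_n$, $\cH_n$, and $e_n$ are bounded in $L^{1+\theta}_\loc([0,T]\times\Omega)$. We
denote weak limits by an overline. The limit satisfies the continuity equation on
$\T$, and
\begin{equation}\label{limitmom}
\del_t(\rho u)+\dv(\rho u\otimes u)=\dv\ov\sT,\qquad
\ov\sT=S(\na u)+\ov\tau-\ov P\,\Id .
\end{equation}
Since $\gamma(1+\theta)>4$, we also have $\rho\in L^4_\loc([0,T]\times\Omega)$.

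The nonnegative sequences $\cD_n$, $\cI_n$, and $|\na w_n-\na u|^2+|\dv z_n|^2$
converge weakly as measures. Let $\ov\cD$, $\ov\cI$, and $\cG$ be the densities of the
absolutely continuous parts of their limits. With $\mu_0=\min\{\mu,\frac12\}$,
\begin{equation}\label{diss}
\ov\cD\ge S(\na u):\na u+\mu_0\cG+\ov\cI .
\end{equation}

\subsection{The trajectories}
Let $\mm=\rho_0\,da$ and $\mm_n=\rho_{0,n}\,da$. The flow $X_n(t,\cdot)$ pushes $\mm_n$
forward to $\rho_n(t)\,dx$, and $c_n\mm_n$ to $\eta_n(t)\,dx$. Fix a smooth radial
function $\varphi$, positive exactly on the open unit ball, with $\int\varphi=1$ and
$|\na\varphi|\le C\varphi^{2/3}$. Set $\varphi_r=r^{-3}\varphi(\cdot/r)$.

\begin{Lemma}\label{flow}
There are a Borel set $\Omega_*\subset\{\rho_0>0\}$ of full $\mm$-measure and a Borel
map $X$ with the following properties, where $a\in\Omega_*$ and $Y=X(\cdot,a)$.
\begin{enumerate}
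\item[(i)] $X_n(\cdot,a)\to Y$ uniformly, $Y'=u(t,Y)$, and $Y([0,T])\subset\Omega$.
\item[(ii)] $X(t,\cdot)$ is injective on $\Omega_*$. It pushes $\mm$ forward to
$\rho(t)\,dx$, and $c\mm$ to $\eta(t)\,dx$.
\item[(iii)] The functions $Y'$ and $\kappa(t):=\na u(t,Y(t))$ belong to $L^2(0,T)$.
For a.e. $t$,
\[
\rho(t,Y(t))=\varrho(t):=\rho_0(a)\exp\Big(-\int_0^t\tr\kappa\Big),\qquad
\eta(t,Y(t))=c(a)\varrho(t).
\]
\item[(iv)] Along a sequence $r\to0$ that does not depend on $a$,
\[
\sup_t\int\varphi_r(x-Y(t))\,(\rho(t,x)-\varrho(t))^2dx\to0 .
\]
\end{enumerate}
Moreover, the following principle holds.
\begin{enumerate}
\item[(P)] If $h\in L^1_\loc([0,T]\times\Omega)$, then $h(\cdot,Y)\in L^1(0,T)$ for
$\mm$-a.e. $a$. If $h_j\to0$ in $L^1_\loc([0,T]\times\Omega)$, then, along a
subsequence, $h_j(\cdot,Y)\to0$ in $L^1(0,T)$ for $\mm$-a.e. $a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Lift the flows to $\R^3$. By Lemma \ref{A1}(ii), for every $\delta>0$,
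\begin{align*}
&\int\sup_t\log\Big(1+\frac{|X_n-X_k|}\delta\Big)\,d(\mm_n\wedge\mm_k)\\
&\qquad\le\frac1\delta\iint\big(\rho_n|u_n-u|+\rho_k|u_k-u|\big)
+C\iint(\rho_n+\rho_k)\,\mathcal M|\na u| .
\end{align*}
The first term tends to zero as $n,k\to\infty$ by \eqref{strongu}, and the second is
bounded. Since $\delta$ is arbitrary and $\mm_n\to\mm$ in total variation, $X_n$ is
Cauchy in $\mm$-measure with values in $C([0,T])$. A subsequence converges {\it a.e.},
and the push-forward identities pass to the limit. Using \eqref{strongu} and
approximating $u$ in $L^2$ by continuous fields, we obtain $Y'=u(t,Y)$.

By Lemma \ref{A1}(iii), $\int_0^T\!\int_\Omega\rho|u|/\dist(x,\del\Omega)<\infty$. Hence
$\log\dist(Y,\del\Omega)$ stays bounded for $\mm$-{\it a.e.} $a$, which proves (i).

Discard a null set of labels, so that $\mathcal M|\na u|(t,Y)$ is integrable and $Y(t)$
avoids the exceptional set of Lemma \ref{A1}(ii) for {\it a.e.} $t$. By Gronwall's
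inequality backward in time, two such trajectories that meet have the same label. This
proves (ii).

\smallskip
2. By Lemma \ref{A2}, $(\del_t+u\cdot\na)(\varphi_r*\rho)\to-\rho\dv u$ in
$L^{4/3}_\loc$. Since $\rho\in L^4_\loc$, the convergence holds locally in
$L^1(\rho\,dx\,dt)$. We pull it back by $X$. Along a subsequence, and for
$\mm$-{\it a.e.} $a$, the function $(\varphi_r*\rho)(t,Y)$ then converges in
$W^{1,1}(0,T)$. Its limit $\varrho$ equals $\rho(t,Y)$ {\it a.e.}, and satisfies
$\varrho'=-\varrho\tr\kappa$ and $\varrho(0)=\rho_0(a)$. In particular, $\varrho$ is
bounded above and bounded away from zero.

For $h\ge0$, we have
\[
\int\!\!\int_0^T\frac{h(t,X)}{\rho(t,X)}\,dt\,d\mm=\iint_{\{\rho>0\}}h\,dx\,dt .
\]
Apply this to the labels whose trajectories stay in a given compact subset of $\Omega$.
Since $\varrho$ is bounded, (P) follows. Statement (iii) follows from (P) and (ii).

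Finally, Lemma \ref{A2} and (P) show that $(\varphi_r*\rho^2)(t,Y)$ converges in
$W^{1,1}(0,T)$, necessarily to $\varrho^2$. Expanding the square gives (iv).
\end{proof}

In particular, $\rho$ vanishes outside $\Omega$.

\section{The Energy Inequality along Trajectories}

From now on, a function of $(t,x)$ that appears in a formula for a fixed label $a$ is
evaluated at $(t,Y(t))$, unless it is integrated or averaged in $x$. Constants may
depend on $a$. Let $e_0=F(\rho_0,\eta_0)+\eta_0H(f_0)$.

\begin{Proposition}\label{tube}
For $\mm$-a.e. $a$, we have $\ov e\in L^\infty(0,T)$ and $\ov\sT\in L^2(0,T)$ along the
trajectory, and
\begin{equation}\label{particle}
\frac{\ov e(t)}{\varrho(t)}+\int_0^t\frac{\ov\cD-\ov\sT:\kappa}\varrho\,ds
\le\frac{e_0(a)}{\rho_0(a)}\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{Proposition}

\begin{proof}
Let $B_t=B_r(Y(t))$. We write $\langle\cdot\rangle$ for the average over $B_t$, and
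$\|h\|_s=\langle|h|^s\rangle^{1/s}$. Set
\[
\phi(t,x)=\varphi_r(x-Y(t)),\qquad y=x-Y(t),\qquad
g_n(t)=\langle1+\cD_n+P_n^{1+\theta}\rangle^{1/2}.
\]
We always let $n\to\infty$ first, and then $r\to0$. The proof has four steps.

\smallskip
1. {\it Choice of the label and the radii.}
Let $Z=u(t,x)-Y'-\kappa y$. By the Sobolev inequality, continuity of translations, and
(P), the following holds along a subsequence of the radii in Lemma \ref{flow}, for
$\mm$-{\it a.e.} $a$:
\begin{equation}\label{leb}
\begin{aligned}
&r^{-1}\|Z\|_6\to0&&\text{in }L^2(0,T),\\
&\langle|h-h(t,Y)|\rangle\to0&&\text{in }L^1(0,T),
\quad\text{for }h=\ov e,\ \ov\sT,\ \ov\cD .
\end{aligned}
\end{equation}
We also take $a$ to be a Lebesgue point of $\rho_0$, $m_0$, $|m_0|^2/\rho_0$, and $e_0$.

Let $\nu$ be the weak limit of $1+\cD_n+P_n^{1+\theta}$, a Radon measure on
$[0,T]\times\Omega$. Let $\Omega_j$ be the set of labels for which $\varrho\le j$ and
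$\dist(Y,\del\Omega)\ge1/j$ on $[0,T]$. The push-forward of $\mm|_{\Omega_j}$ by
$X(t,\cdot)$ is at most $j\,dx$ for {\it a.e.} $t$, and hence, by continuity, for every
$t$. Fubini's theorem gives
\[
\int_{\Omega_j}r^{-3}\,\nu\big(\{(t,x):|x-X(t,a)|\le r\}\big)\,d\mm(a)\le C_j
\qquad\text{for }r<\frac1{2j}.
\]
By Fatou's lemma, for $\mm$-{\it a.e.} $a$ there is a further subsequence of radii,
depending on $a$, along which
\begin{equation}\label{g}
\limsup_{n\to\infty}\|g_n\|_{L^2(0,T)}\le C .
\end{equation}
We fix such a label and such radii.

\smallskip
2. {\it The velocity is almost affine in the tube.}
By Lemma \ref{flow}(iv), $\int\phi\rho\,dx$ is bounded away from zero for small $r$. By
\eqref{conv}, $V_n$ converges uniformly to $V=\int\phi\rho u/\int\phi\rho$, so Lemma
\ref{local} applies. Define
\[
\delta_n(t)=r^{-1}\big(\|w_n-V_n-\kappa y\|_p+\|u_n-Y'-\kappa y\|_p\big).
\]
We claim that
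\begin{equation}\label{affine}
\lim_{r\to0}\limsup_{n\to\infty}\|\delta_n\|_{L^2(0,T)}=0 .
\end{equation}
In view of \eqref{z} and \eqref{leb}, it suffices to estimate $V-Y'$ and $w_n-u$. Since
$\int\phi\,y\,dx=0$,
\[
(V-Y')\int\phi\rho=\int\phi\rho Z+\int\phi(\rho-\varrho)\kappa y .
\]
This is $o(r)$ in $L^2(0,T)$ by \eqref{leb} and Lemma \ref{flow}(iv).

Next, let $B'_t=\{x\in B_t:\rho(t,x)\ge\varrho(t)/2\}$. By Lemma \ref{flow}(iv),
$\beta_r:=\sup_t|B_t\setminus B_t'|/|B_t|\to0$. For $h=w_n-u$, the H\"older and
Sobolev--Poincar\'e inequalities give
\[
\|h\|_p\le C\|h1_{B'_t}\|_p+C\beta_r^{\frac1p-\frac16}\,r\|\na h\|_2 .
\]
As $n\to\infty$, the first term tends to zero in $L^2(0,T)$. This follows from
\eqref{strongu} by interpolation with the bound in $L^2L^6$. Moreover, the upper limit
of $\int_0^T\|\na h\|_2^2\,dt$ is bounded by \eqref{g}, because
$\na w_n\rightharpoonup\na u$. This proves \eqref{affine}.

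\smallskip
3. {\it A bound for the energy in the tube.}
Let $\cN_n=\sup_t(E_n(t)+2)\ge1$. Then
\[
\int\phi\big(1+P_n+\rho_n|w_n-V_n|^2\big)dx\le C\cN_n .
\]
Write $\hat\phi=r^3\phi$, so that $r^4|\na\phi|\le C\hat\phi^{2/3}$. Recall that
$\frac{1-\theta}2<\frac13$ and $\frac12+\frac1{2\gamma}<\frac23$. For every $h$,
H\"older's inequality gives
\begin{align*}
\langle\hat\phi^{2/3}P_n|h|\rangle
&\le C\langle\hat\phi P_n\rangle^{\frac{1-\theta}2}
\langle P_n^{1+\theta}\rangle^{\frac12}\|h\|_p,\\
\langle\hat\phi^{2/3}\sqrt{\rho_n\cI_n}\,|h|\rangle
&\le C\langle\hat\phi\rho_n^3\rangle^{\frac16}\langle\cI_n\rangle^{\frac12}\|h\|_3,\\
\langle\hat\phi^{2/3}\rho_n|w_n-V_n|^2|h|\rangle
&\le C\langle\hat\phi\rho_n|w_n-V_n|^2\rangle^{\frac12}
\langle\hat\phi\rho_n^\gamma\rangle^{\frac1{2\gamma}}\|w_n-V_n\|_p\|h\|_p .
\end{align*}
In the last line, we used $\frac12+\frac1{2\gamma}+\frac2p=1$. Together with
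\eqref{pointwise}, these inequalities yield
\begin{align}
r\int(|e_n|+|\sT_n|)\,|h|\,|\na\phi|&\le C\cN_n^{1/3}g_n\|h\|_p,\label{flux1}\\
r\int\rho_n|w_n-V_n|^2|h|\,|\na\phi|&\le C\cN_n^{2/3}\|w_n-V_n\|_p\|h\|_p.\label{flux2}
\end{align}
Hence the right-hand side of \eqref{lei} is at most
\[
C\cN_n^{1/3}g_n(|\kappa|+\delta_n)+C\cN_n^{2/3}r(|\kappa|+\delta_n)^2+o_n(1).
\]
The initial energy densities converge in $L^1$, and $a$ is a Lebesgue point, so that
\begin{equation}\label{initial}
\lim_{r\to0}\lim_{n\to\infty}E_n(0)=e_0(a).
\end{equation}
Integrating \eqref{lei} and using \eqref{g}--\eqref{affine}, we obtain
$\cN_n\le C+C\cN_n^{2/3}$ for small $r$ and large $n$. Therefore
$\limsup_n\cN_n\le C$, uniformly for small $r$.

\smallskip
4. {\it Shrinking the tube.}
By \eqref{affine}--\eqref{flux2}, inequality \eqref{lei} becomes
\begin{equation}\label{lei2}
E_n'+\int\phi\cD_n\le\kappa:J_n+o(1),\qquad
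J_n=\int\big((e_n\Id-\sT_n)\na\phi\big)\otimes y\,dx,
\end{equation}
where $o(1)\to0$ in $L^1(0,T)$ in the iterated limit.

By \eqref{flux1}, $J_n$ is bounded in $L^2(0,T)$. By \eqref{leb} and the identity
$\int\na\phi\otimes y\,dx=-\Id$, its iterated weak limit in $L^2(0,T)$ is
$\ov\sT-\ov e\,\Id$. The kinetic part of $E_n$ is bounded, and is at most
$Cr^2(|\kappa|+\delta_n)^2$. Hence it tends to zero in $L^2(0,T)$. The other part,
$\int\phi e_n$, is bounded and has the iterated weak-star limit $\ov e$. This proves
the two integrability assertions.

Let $0\le\chi\in C^1([0,T])$ with $\chi(T)=0$. Multiply \eqref{lei2} by $\chi/\varrho$,
integrate by parts, and use $(1/\varrho)'=\tr\kappa/\varrho$. In the limit, the two
terms containing $\ov e\tr\kappa$ cancel. By \eqref{leb}, \eqref{initial}, and the
nonnegativity of the singular part of the dissipation,
\[
-\int_0^T\chi'\,\frac{\ov e}\varrho\,dt
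+\int_0^T\chi\,\frac{\ov\cD-\ov\sT:\kappa}\varrho\,dt
\le\chi(0)\frac{e_0(a)}{\rho_0(a)} .
\]
This implies \eqref{particle}.
\end{proof}

\section{Strong Convergence and the Proof of Theorem \ref{main}}

\subsection{A Young measure on the histories of a particle}
Set
\[
\xi_n(t,a)=(\na w_n,\dv z_n)(t,X_n(t,a)),\qquad R_n(t,a)=\rho_n(t,X_n(t,a)).
\]
By \eqref{bounds},
\[
\int\!\!\int_0^T\Big(|\xi_n|+\frac{|\xi_n|^2}{R_n}\Big)dt\,d\mm_n\le C,\qquad
R_n\le\rho_{0,n}\exp\Big(2\int_0^T|\xi_n|\,dt\Big).
\]
Hence $\|\xi_n(\cdot,a)\|_{L^2(0,T)}$ is bounded in $\mm$-measure.

Let $\mathcal Y$ be the set of pairs $(\xi,L)$ with $\|\xi\|_{L^2(0,T)}\le L$, where
$L^2$ carries its weak topology. This is a Polish space in which the sets $\{L\le L_0\}$
are compact. By Lemma \ref{A3}, a subsequence of $(\xi_n,\|\xi_n\|_{L^2})$ generates a
Young measure $(\pi_a)$ on $\mathcal Y$. We write $\E$ for the expectation under
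$\pi_a$. To a path $\xi=(K,\varsigma)$, we associate
\[
f=f[K]\ \text{ with datum }f_0(a),\qquad
R(t)=\rho_0(a)\exp\Big(-\int_0^t(\tr K+\varsigma)\Big).
\]
These objects are jointly measurable in $(t,a,\xi)$, by \eqref{hell}. Finally, set
$\bar\xi=(\kappa,0)$ and $\Gamma=\ov{\rho^2}-\rho^2$.

\begin{Lemma}\label{transfer}
For $\mm$-a.e. $a$ and a.e. $t$, with $c=c(a)$,
\begin{gather}
c\,\E H(f)\le\frac{\ov\cH}\varrho,\qquad c\,\E I(f)\le\frac{\ov\cI}\varrho,\qquad
c\,\E\sigma(f)=\frac{\ov\tau}\varrho,\label{Y1}\\
\E\frac{|\xi-\bar\xi|^2}R\le\frac\cG\varrho,\qquad
\E\frac{(R-\varrho)^2}R\le\frac\Gamma\varrho,\qquad
|\E K-\kappa|\le\frac{\sqrt{\Gamma\cG}}\varrho .\label{Y2}
\end{gather}
\end{Lemma}

\begin{proof}
Each function $h_n$ considered below is nonnegative and bounded in $L^1$. Moreover,
$h_n(t,X_n)/R_n$ is a fixed functional $\mathcal F$ of the path $\xi_n$ and of the data
of the particle. By Lemma \ref{FP}(iv) and convexity, the integral of $\mathcal F$
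against a continuous nonnegative weight is lower semicontinuous on $\mathcal Y$,
jointly with the weight and the values $\rho_{0,n}(a)$ and $c_n(a)$.

For $\mm$-{\it a.e.} $a$, the trajectory $X_n(\cdot,a)$ and these values converge, and
$f_{0,n}(a)=f_0(a)$ for large $n$. We apply Lemma \ref{A3} on the sets
$\{H(f_0)\le j\}$ and let $j\to\infty$. For $0\le\chi\in C_c([0,T]\times\Omega)$, this
gives
\[
\liminf_n\iint\chi h_n\,dx\,dt\ge\int\!\!\int_0^T\chi(t,X)\,\E\mathcal F\,dt\,d\mm .
\]
Let $h$ be the density of the absolutely continuous part of the limit of $h_n$. Since
$X(t,\cdot)$ is injective and pushes $\mm$ to $\rho\,dx$, we conclude that
\begin{equation}\label{principle}
h(t,Y)\ge\varrho\,\E\mathcal F\qquad\text{for {\it a.e.} }(t,a).
\end{equation}

The choices $h_n=\cH_n$ and $h_n=\cI_n$ give the inequalities in \eqref{Y1}. For the
equality, take $h_n=\pm(\tau_n)_{ij}+\delta\cI_n+C_\delta\eta_n$, which is nonnegative
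by \eqref{hardy}. The terms with $C_\delta$ cancel in \eqref{principle}, and we let
$\delta\to0$. In the same way, the choice
$h_n=\rho_n(\pm\del_jw_{n,i}+\delta|\na w_n|^{4/3}+C_\delta)$ shows that $\varrho\,\E K$
is the value at $(t,Y)$ of the weak limit of $\rho_n\na w_n$. Thus
$\varrho(\E K-\kappa)$ is the value of the weak limit of
$(\rho_n-\rho)(\na w_n-\na u)$. This is at most $\frac12(s\Gamma+\cG/s)$ for every
$s>0$, which gives the last inequality in \eqref{Y2}.

Finally, take $h_n=|(\na w_n,\dv z_n)-\Xi|^2$ and $h_n=(\rho_n-s)^2$, with rational
constants $\Xi$ and $s$. The corresponding densities are $\cG+|\bar\xi-\Xi|^2$ and
$\Gamma+(\varrho-s)^2$. Let $\Xi\to\bar\xi(t)$ and $s\to\varrho(t)$ in
\eqref{principle}. Fatou's lemma gives the first two inequalities in \eqref{Y2}.
\end{proof}

\subsection{The absence of oscillations}
Along a trajectory, define
\[
Q(t)=\frac1\varrho\Big(\frac{\ov{\rho^\gamma}-\rho^\gamma}{\gamma-1}
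+\alpha\big(\ov{\eta^2}-\eta^2\big)\Big)\ge0 .
\]
For $s\ge0$ and $\gamma\ge2$, we have
$s^\gamma-\varrho^\gamma-\gamma\varrho^{\gamma-1}(s-\varrho)
\ge\varrho^{\gamma-2}(s-\varrho)^2$. Together with the convexity of $\eta\log\eta$, this
gives
\begin{equation}\label{Q}
\begin{gathered}
\Gamma\le CQ,\qquad 0\le\ov P-P(\rho,\eta)\le(\gamma-1)\varrho Q,\\
\ov e\ge F(\rho,\eta)+\varrho Q+\ov\cH .
\end{gathered}
\end{equation}
In particular, $Q\in L^\infty(0,T)$ by Proposition \ref{tube}.

\begin{Proposition}\label{rigid}
For $\mm$-a.e. $a$, we have $Q=\cG=0$ a.e. on $(0,T)$, and $\xi=\bar\xi$ almost surely
with respect to $\pi_a$.
\end{Proposition}

\begin{proof}
1. Insert \eqref{diss}, \eqref{Y1}, and \eqref{Q} into \eqref{particle}. Then subtract
the identity
\[
\frac d{dt}\frac{F(\varrho,c\varrho)}\varrho=-\frac{P(\varrho,c\varrho)}\varrho\tr\kappa .
\]
The remaining polymer terms are $c$ times the expectation of
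\[
H(f(t))-H(f_0)+\int_0^t\big(I(f)-\sigma(f):\kappa\big).
\]
By \eqref{entropy}, we obtain, for {\it a.e.} $t$,
\begin{equation}\label{key}
Q(t)+\mu_0\int_0^t\frac\cG\varrho+c\,\E\int_0^t\sigma(f):(K-\kappa)
\le(\gamma-1)\int_0^t|\tr\kappa|\,Q .
\end{equation}
If $c(a)=0$, Gronwall's inequality and \eqref{Y2} finish the proof. We therefore assume
that $c(a)>0$. The expectation in \eqref{key} is then finite by \eqref{Y1}.

\smallskip
2. Let $t_0\in[0,T]$ be the largest time such that $Q=\cG=0$ {\it a.e.} on $(0,t_0)$.
By \eqref{Y2}, $\xi=\bar\xi$ on $(0,t_0)$ almost surely. Suppose that $t_0<T$. For
$\Lambda\ge1$ and $0<h\le\min\{1/\Lambda,T-t_0\}$, set
\[
\Theta=\operatorname*{ess\,sup}_{(t_0,t_0+h)}Q+\int_{t_0}^{t_0+h}\cG<\infty .
\]
In what follows, $C$ is independent of $\Lambda$ and $h$. Fix $t\in(t_0,t_0+h)$, and let
\[
\mathfrak s(t)=\int_{t_0}^t|\xi-\bar\xi|^2,\qquad \cL=\{\mathfrak s(t)>\Lambda\}.
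\]
As long as $\mathfrak s\le\Lambda$, we have $|\log(R/\varrho)|\le2\sqrt{\Lambda h}\le2$.
Hence $\min\{\mathfrak s(t),\Lambda\}\le C\int_{t_0}^t|\xi-\bar\xi|^2/R$. By \eqref{Y2},
\begin{equation}\label{large}
\E\min\{\mathfrak s(t),\Lambda\}\le C\Theta,\qquad \pi_a(\cL)\le\frac{C\Theta}\Lambda .
\end{equation}
Also, $R\le2\varrho+4(R-\varrho)^2/R$. Thus \eqref{Y2} and \eqref{Q} give
\begin{equation}\label{largeR}
\E[1_\cL R]\le C\Theta\qquad\text{{\it a.e.} on }(t_0,t).
\end{equation}

\smallskip
3. Write $\sigma=\sigma(f)$, $\bar\sigma=\sigma(f[\kappa])\in L^2(0,T)$, and
$\epsilon_1(h)=\|\bar\sigma\|_{L^2(t_0,t_0+h)}$. We decompose
\begin{align*}
\E\int_{t_0}^t\sigma:(K-\kappa)
={}&\int_{t_0}^t\bar\sigma:(\E K-\kappa)
+\E\Big[1_{\cL^c}\int_{t_0}^t(\sigma-\bar\sigma):(K-\kappa)\Big]\\
&+\E\Big[1_\cL\int_{t_0}^t\sigma:(K-\kappa)\Big]
-\E\Big[1_\cL\int_{t_0}^t\bar\sigma:(K-\kappa)\Big]\\
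=:{}&\sum_{i=1}^4\mathcal R_i .
\end{align*}
By \eqref{Y2} and \eqref{Q}, $|\mathcal R_1|\le C\epsilon_1(h)\Theta$. By Lemma
\ref{short} and \eqref{large},
\[
|\mathcal R_2|\le\epsilon(h)\,\E[1_{\cL^c}\mathfrak s(t)]\le C\epsilon(h)\Theta .
\]
For almost every path, \eqref{entropy} and \eqref{hardy} give
\begin{align*}
\int_{t_0}^t\sigma:(K-\kappa)
&=H(f(t))-H(f[\kappa](t_0))+\int_{t_0}^t\big(I(f)-\sigma:\kappa\big)\\
&\ge-H(f[\kappa](t_0))-C\|\kappa\|_{L^2(0,T)}^2 .
\end{align*}
Therefore $\mathcal R_3\ge-C\Theta/\Lambda$ by \eqref{large}. Finally, by \eqref{Y2} and
\eqref{largeR},
\[
|\mathcal R_4|\le\int_{t_0}^t|\bar\sigma|\Big(\E\frac{|K-\kappa|^2}R\Big)^{1/2}
\big(\E[1_\cL R]\big)^{1/2}\le C\epsilon_1(h)\Theta .
\]

\smallskip
4. The right-hand side of \eqref{key} is at most $C\sqrt h\,\Theta$. Taking the
essential supremum over $t\in(t_0,t_0+h)$, we find
\[
\Theta\le C\Big(\frac1\Lambda+\epsilon(h)+\epsilon_1(h)+\sqrt h\Big)\Theta .
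\]
Choose first $\Lambda$ large and then $h$ small. Then $\Theta=0$, which contradicts the
definition of $t_0$. Hence $t_0=T$.
\end{proof}

\subsection{Identification of the limit}
For $a\in\Omega_*$, define
\[
\psi(t,X(t,a),q)=c(a)\,\varrho(t,a)\,f[\kappa(\cdot,a)](t,q),
\]
and set $\psi=0$ at all other points. This is well defined and measurable, since
$(t,a)\mapsto(t,X(t,a))$ is an injective Borel map. By Lemma \ref{flow},
$\int_D\psi\,dq=\eta\le\bar c\rho$.

On $\{\rho>0\}$, Proposition \ref{rigid}, \eqref{Y1}, and \eqref{Q} give
\begin{equation}\label{identified}
\ov P=P(\rho,\eta),\qquad \ov\tau=\tau(\psi).
\end{equation}
On $\{\rho=0\}$, the nonnegative functions $\rho_n$ and $\eta_n$ tend to zero in $L^1$.
There $\ov P=0$ by Lemma \ref{pressure}, and $\ov\tau=0$ by \eqref{pointwise}. Thus
\eqref{identified} holds {\it a.e.}, and \eqref{limitmom} is the momentum equation of
\eqref{sys}. Since $\rho\in L^\infty L^2$, the continuity equation holds in the
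renormalized sense by Lemma \ref{A2}.

For the Fokker--Planck equation, apply Lemma \ref{FP}(i) to $f[\kappa(\cdot,a)]$ with
the test function $\zeta(t,X(t,a),q)$. Then integrate with respect to $c\,d\mm$ and $t$.
This gives the weak formulation, all of whose terms are integrable because $\rho|u|$,
$\rho|\na u|$, and $\sqrt{\rho\,\ov\cI}$ belong to $L^1$.

It remains to pass to the limit in the time integral of \eqref{energy}. The kinetic
energy, the integral of $F$, and the viscous dissipation are lower semicontinuous under
\eqref{conv}. Since $\pi_a$ is concentrated on the path $\bar\xi$, Lemma \ref{A3} gives
\begin{gather*}
\liminf_n\int\cH_n(t)\,dx\ge\int cH(f[\kappa](t))\,d\mm,\\
\liminf_n\int_0^t\!\!\int\cI_n\,dx\,ds\ge\int_0^t\!\!\int_\Omega I(\psi)\,dx\,ds .
\end{gather*}
The initial energies converge, and
$\int_D\psi\log(\psi/M)\,dq=\eta\log\eta+\eta H(\psi/\eta)$. The energy inequality
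follows, and Theorem \ref{main} is proved. \qed

\appendix
\section{Preliminaries}

We state here the known results used above. The symbol $\mathcal M$ denotes the
Hardy--Littlewood maximal operator in $x$.

\begin{Lemma}\label{A1}
The following inequalities hold.
\begin{enumerate}
\item[(i)] {\rm(See \cite{M}.)} If $k>1$ and $h\in H^1_\loc(0,\frac12)$, then
\[
\int_0^{1/2}s^{k-2}h^2\,ds\le C_k\int_0^{1/2}s^k(|h'|^2+h^2)\,ds .
\]
\item[(ii)] {\rm(See \cite{CD}.)} If $u\in H^1_\loc(\R^3)$, then, for $x$ and $y$ outside
a null set,
\[
|u(x)-u(y)|\le C|x-y|\big(\mathcal M|\na u|(x)+\mathcal M|\na u|(y)\big).
\]
\item[(iii)] {\rm(Hardy's inequality.)} If $\Omega$ is a bounded Lipschitz domain and
$u\in H^1_0(\Omega)$, then $\|u/\dist(\cdot,\del\Omega)\|_{L^2}\le C\|\na u\|_{L^2}$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}[DiPerna--Lions \cite{DL}; see also \cite{L}]\label{A2}
Let $u\in L^2(0,T;H^1(\T))$, and let $0\le\rho\in C([0,T];L^\gamma_{\rm weak}(\T))$, with
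$\gamma>2$, solve $\del_t\rho+\dv(\rho u)=0$. Then $\rho$ is a renormalized solution and
belongs to $C([0,T];L^2(\T))$. If, in addition, $\rho\in L^4_\loc([0,T]\times\Omega)$,
then, as $r\to0$,
\begin{align*}
(\del_t+u\cdot\na)(\varphi_r*\rho)&\to-\rho\dv u
&&\text{in }L^{4/3}_\loc([0,T]\times\Omega),\\
(\del_t+u\cdot\na)(\varphi_r*\rho^2)&\to-2\rho^2\dv u
&&\text{in }L^1_\loc([0,T]\times\Omega).
\end{align*}
\end{Lemma}

\begin{Lemma}[Young measures \cite{Ba}]\label{A3}
Let $\mm$ be a finite measure, and let $y_n$ be measurable maps into a Polish space
$\mathcal Y$ whose laws are tight. Then there are a subsequence and a measurable family
$(\pi_a)$ of probability measures on $\mathcal Y$ with the following property. Let
$s_n(a)\to s(a)$ a.e. in another Polish space, and let $G(a,y,s)\ge0$ be measurable and
lower semicontinuous in $(y,s)$. Then
\[
\liminf_{n\to\infty}\int G(a,y_n(a),s_n(a))\,d\mm
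\ge\iint G(a,y,s(a))\,d\pi_a(y)\,d\mm .
\]
\end{Lemma}

\end{document}
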